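\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\Large The Field Kernel in Spacetimes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the normalised kernel of the Functional Schr\"odinger picture exists, for almost every final time, on every smooth globally hyperbolic spacetime with compact Cauchy surfaces. The result covers scalar, Maxwell and Proca fields with a linear source, and extends to non-compact slices under boundedness conditions. The kernel is built from the causal propagator alone. We assume neither symmetry nor analyticity, and we do not assume that the causal propagator can be inverted. On compact slices of dimension $d$, one null set of exceptional times serves for all field configurations in the Sobolev space $H^s$ with $s>(d+1)/2$, and this threshold is sharp. The kernel equals $e^{iS_{\rm cl}/\hbar}$ whenever a classical solution of finite energy joins the two configurations. In general, however, it is not a pure phase: in an exactly solvable example with compact slices its modulus is a decaying Gaussian throughout an interval of times.
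\end{abstract}

\maketitle

\section{Introduction}

In the Functional Schr\"odinger picture a state is a functional of the field configuration on a Cauchy surface \cite{GuthPi}. The dynamics is carried by the kernel $K(\phi,t;\phi',t')$, the amplitude for passing from one configuration to another. Koksma, Prokopec and Rigopoulos \cite{KPR} computed it mode by mode for a scalar field with a source in flat FLRW spacetimes, and found that only the causal propagator $G(t,t')$ and its derivatives enter. They conjectured that the underlying solution of the boundary value problem in terms of $G$ carries over to general spacetimes and to non-zero spin.

The obstacle is that their formulae divide by $G(t,t')$. Inverting this operator means solving a Dirichlet problem for a hyperbolic equation, which is ill posed \cite{BourginDuffin,John}. Colosi and Oeckl \cite{ColosiOeckl} extended the algebra to general foliations, but they assume the required invertibility and say in their Appendix A that they cannot justify it a priori. Oeckl \cite{Oeckl} obtained rigorous amplitudes by working with coherent states and a given complex structure instead of field eigenstates. Farley and D'Eath \cite{FarleyDEath} proposed to define the amplitude as a limit from complex time, and Kontsevich and Segal \cite{KS} treat Lorentzian evolution as a boundary value of a theory on complex metrics. Limits of this kind have been proved for the related problem of internal waves in planar domains, under hypotheses on the dynamics of the reflected rays \cite{DWZ,Li}. We know of no earlier proof that the kernel exists on a spacetime without symmetry.

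We give such a proof, using the prescription $t\to t-i\ep$. We show that a) for $\ep>0$ the kernel has a continuum limit, given explicitly in terms of $G$, and b) the limit $\ep\to0$ exists for almost every $t$, for all sufficiently regular configurations at once. The key observation is that the regulated action satisfies the Cauchy--Riemann equation in $t-i\ep$ up to an error controlled by its own imaginary part. No information about the rays is needed.

The rest of this section fixes the setting. Sections \ref{complex} and \ref{real} prove a) and b). Section \ref{causality} relates the kernel to classical solutions and to the light cone. Section \ref{applications} recovers the kernel of \cite{KPR}, shows that our regularity threshold is sharp, exhibits a kernel which is not a phase, and treats spin one.

\subsection{Linear Fields in Curved Spacetime}

A globally hyperbolic metric can be written as $-N^2dt^2+h_{ij}dx^idx^j$ on $\mathbb{R}\times\Sigma$ \cite{BernalSanchez}. We put $d=\dim\Sigma$ and work on a finite interval $I=[t',t_1]$. The Lagrangian of a real scalar field $u$ with a source is
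\begin{equation}\label{lagrangian}
L=\tfrac12\pr{M_t\dot u}{\dot u}-\tfrac12\pr{W_tu}{u}+\pr{J(t)}{u}\,,
\end{equation}
where
\begin{equation}
\pr{M_tu}{u}=\int d^dx\,\frac{\sqrt h}{N}\,u^2\,,\qquad
\pr{W_tu}{u}=\int d^dx\,N\sqrt h\,\big(h^{ij}\partial_iu\,\partial_ju+(m^2+\xi R)u^2\big)\,.
\end{equation}
We use only the following properties.

\medskip\noindent
{\bf Hypothesis (H).} $\cV\subset\cH$ is a dense, continuous embedding of real separable Hilbert spaces. The operators $M_t:\cH\to\cH^*$ and $W_t:\cV\to\cV^*$ are symmetric. For some $\mu\ge0$, with $W^\mu_t=W_t+\mu M_t$, the forms $\pr{M_tu}{u}$ and $\pr{W^\mu_tu}{u}$ are equivalent to $\|u\|_\cH^2$ and $\|u\|_\cV^2$, uniformly on $I$. They are $C^1$ in $t$, with derivatives bounded by $C\|u\|_\cH^2$ and $C\|u\|_\cV^2$. The source $J:I\to\cH^*$ is continuous.
\medskip

For compact $\Sigma$, (H) holds for every smooth metric and all real $m^2$ and $\xi$, with $\cH=L^2$ and $\cV=H^1$. For non-compact $\Sigma$ it holds, with $\cH$ and $\cV$ the completions of $C_c^\infty$, if $\partial_t\log N$, the $h$-norm of $\partial_th$, $N^2(m^2+\xi R)$ and the time derivative of the latter are bounded on $I\times\Sigma$. This includes all FLRW spacetimes.

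Let $\Omega_t=(M_t^{-1}W^\mu_t)^{1/2}$. It is self-adjoint for the scalar product defined by $M_t$ and is bounded below by a positive constant. Our configuration space is the interpolation space $\cX=[\cV,\cH]_{1/2}$, which is $H^{1/2}$ for compact $\Sigma$. Its squared norm is equivalent to $\pr{M_t\Omega_tu}{u}$. It is also the space of end values of paths $v\in L^2(0,\ep;\cV)$ with derivative in $L^2(0,\ep;\cH)$, and there is a bounded extension from end values to paths \cite{LionsMagenes}. All pairings are extended \emph{bilinearly} to complex vectors. The configurations $\phi,\phi'$ are always real.

\subsection{The Causal Propagator}

The field equations are $\dot u=M_t^{-1}\Pi$ and $\dot\Pi=-W_tu+J$. By the energy estimate they are well posed in $\cV\times\cH^*$, in both time directions, with bounds depending only on $I$ and the constants in (H) \cite{DautrayLions}. We say that these solutions have finite energy. Two solutions with sources $J_1,J_2$ obey Green's identity:
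\begin{equation}\label{green}
\Big[\pr{\Pi_1}{u_2}-\pr{\Pi_2}{u_1}\Big]_{t'}^{t}=\int_{t'}^td\tau\,\big(\pr{J_1}{u_2}-\pr{J_2}{u_1}\big)\,.
\end{equation}
The source-free flow is thus symplectic. By duality it is bounded on $\cH\times\cV^*$, and by interpolation on $\cX\times\cX^*$, where (\ref{green}) remains valid by continuity.

The causal propagator $G(t,t'):\cX^*\to\cX$ sends $p$ to $u(t)$, where $u$ is the source-free solution with data $(0,p)$ at $t'$. Equivalently, $[\hat\phi(t),\hat\phi(t')]=-i\hbar\,G(t,t')$. The solution with data $(\phi',p)$ and source $J$ is
\begin{equation}\label{solution}
u(\tau)=u_0(\tau)+G(\tau,t')p\,,\qquad
u_0(\tau)=-\partial_{t'}G(\tau,t')M_{t'}\phi'+\int_{t'}^{\tau}d\tau'\,G(\tau,\tau')J(\tau')\,.
\end{equation}
The propagator also determines $M_t$ and $W_t$, and hence $\Omega_t$, through
\begin{equation}\label{coincidence}
M_t^{-1}=\partial_tG\big|_{t'=t}\,,\qquad W_tM_t^{-1}=\partial_t\big(M_t\partial_t\partial_{t'}G\big)\big|_{t'=t}\,.
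\end{equation}

\subsection{The Functional Schr\"odinger Picture}

A mode cutoff is a sequence $P_n$ of finite rank orthogonal projections in $\cH$, with range in $\cV$, which tends strongly to $1$ on both $\cH$ and $\cV$.\footnote{One always exists. Use the scalar product $M_{t'}$, choose an orthonormal basis in each spectral subspace $2^j\le\Omega_{t'}<2^{j+1}$, enumerate the union, and project onto the first $n$ vectors.} Then $P_n\to1$ on $\cX$, and $P_n^*\to1$ on the three dual spaces. Restricting (\ref{lagrangian}) to $P_n\cH$ gives a truncated theory which obeys (H) with the same constants. Since the $P_n$ are uniformly bounded projections on $\cH$ and $\cV$, its interpolation and dual norms are uniformly equivalent to those inherited from the full theory.

The truncated theory is ordinary quantum mechanics. Let $\hat U_n(t,t')$ be its evolution operator, and let $\hat H^\mu_n(t)$ be its Hamiltonian with $W_t$ replaced by $W^\mu_t$ and $J$ omitted. We set
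\begin{equation}\label{amplitude}
K^J_{n,\ep}(\phi,\phi')=\langle P_n\phi|\,e^{-\ep\hat H^\mu_n(t)/\hbar}\,\hat U_n(t,t')\,|P_n\phi'\rangle\,,\qquad0<\ep<1\,.
\end{equation}
This implements $t\to t-i\ep$ without continuing the metric. The kernel, normalised by a factor independent of the fields and the source, is
\begin{equation}\label{definition}
K(\phi,t;\phi',t')=\lim_{\ep\to0}\,\lim_{n\to\infty}\frac{K^J_{n,\ep}(\phi,\phi')}{K^0_{n,\ep}(0,0)}\,.
\end{equation}
It will turn out to depend neither on the cutoff nor on $\mu$.

\section{The Kernel at Complex Time}\label{complex}

We show that the inner limit in (\ref{definition}) exists for every $t$, every $\ep$ and all $\phi,\phi'\in\cX$, and we compute it. We drop the subscript $t$ on $M$, $W^\mu$ and $\Omega$. Everything up to equation (\ref{small}) applies to both the full and the truncated theories, with constants independent of $n$.

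The damping factor in (\ref{amplitude}) attaches a Euclidean collar $0\le\sigma\le\ep$ to the final surface. Let $v$ solve $M\partial_\sigma^2v=W^\mu v$ with $v(0)=a$ and $v(\ep)=b$. Then
\begin{equation}\label{collar}
M\partial_\sigma v(0)=\Gamma b-\Lambda a\,,\qquad M\partial_\sigma v(\ep)=\Lambda b-\Gamma a\,,\qquad
\Lambda=M\Omega\coth\ep\Omega\,,\qquad\Gamma=M\frac{\Omega}{\sinh\ep\Omega}\,,
\end{equation}
and the Euclidean action is
\begin{equation}\label{Q}
Q(a,b)=\frac12\int_0^\ep d\sigma\,\big(\pr{M\partial_\sigma v}{\partial_\sigma v}+\pr{W^\mu v}{v}\big)
=\tfrac12\pr{\Lambda a}{a}+\tfrac12\pr{\Lambda b}{b}-\pr{\Gamma a}{b}\,.
\end{equation}
The operators $\Lambda,\Gamma:\cX\to\cX^*$ are bounded, and $\pr{\Lambda a}{\bar a}\ge c\|a\|_\cX^2$ with $c>0$.

We look for a stationary point of $\int_{t'}^tL\,d\tau+iQ(u(t),\phi)$ with $u(t')=\phi'$. It is a complex solution (\ref{solution}), continued by $v$ with $v(0)=u(t)$ and $v(\ep)=\phi$, which obeys the matching condition $\Pi(t)=iM\partial_\sigma v(0)$. This condition reads
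\begin{equation}\label{matching}
Tp=i\Gamma\phi-(M\partial_t+i\Lambda)u_0(t)\,,\qquad T=(M\partial_t+i\Lambda)\,G(t,t')\,.
\end{equation}

Unlike $G$, the operator $T$ is always invertible on $\cX^*$. To see this, take $u=Gp$, so that $Tp=\Pi(t)+i\Lambda u(t)$. Green's identity for $u$ and $\bar u$ shows that $\pr{\Pi(t)}{\bar u(t)}$ is real. Hence
\begin{equation}
c\|u(t)\|_\cX^2\le\pr{\Lambda u(t)}{\bar u(t)}=\im\pr{Tp}{\bar u(t)}\,.
\end{equation}
So $\|Tp\|_{\cX^*}$ controls $\|u(t)\|_\cX$, and therefore also $\|\Pi(t)\|_{\cX^*}$. Evolving back to $t'$ gives
\begin{equation}\label{stability}
\|p\|_{\cX^*}\le C_\ep\|Tp\|_{\cX^*}\,.
\end{equation}
Thus $T$ is injective with closed range. Suppose that $y\in\cX$ annihilates the range, and let $w$ be the source-free solution with data $(y,-i\Lambda y)$ at time $t$. By (\ref{green}), $\pr{p}{w(t')}=\pr{Tp}{y}=0$ for all $p$. Hence $w=Gp_w$ for some $p_w$, and the data of $w$ give $Tp_w=0$. It follows that $y=0$, so $T$ is onto.

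A partial integration turns the Lorentzian action into $\frac12\pr{\Pi}{u}|_{t'}^t+\frac12\int\pr{J}{u}\,d\tau$, which makes sense on $\cX\times\cX^*$. Adding $iQ$, we obtain the stationary value
\begin{equation}\label{action}
\boxed{\begin{aligned}
S_\ep(\phi,\phi')&=\frac i2\pr{\Lambda\phi-\Gamma u(t)}{\phi}-\frac12\pr{p}{\phi'}+\frac12\int_{t'}^td\tau\,\pr{J}{u}\,,\\
p&=T^{-1}\big[i\Gamma\phi-(M\partial_t+i\Lambda)u_0(t)\big]\,,\qquad u=u_0+Gp\,.
\end{aligned}}
\end{equation}
This is a continuous polynomial of degree two on $\cX\times\cX$. By (\ref{solution}) and (\ref{coincidence}), every operator in it is built from $G$ and its derivatives.

Its imaginary part has a sign. Define the Euclidean energy
\begin{equation}
\cE=\frac12\int_0^\ep d\sigma\,\big(\pr{M\partial_\sigma v}{\partial_\sigma\bar v}+\pr{W^\mu v}{\bar v}\big)\,.
\end{equation}
Integrating by parts in the collar gives $2\cE=\pr{\Lambda\phi-\Gamma u(t)}{\phi}+i\pr{\Pi(t)}{\bar u(t)}$. Green's identity for $u$ and $\bar u$ gives $\im\pr{\Pi(t)}{\bar u(t)}=\im\pr{p}{\phi'}-\im\!\int\pr{J}{u}\,d\tau$. Taking the real part of the first relation, we find
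\begin{equation}\label{positivity}
\im S_\ep=\cE\ge0\,.
\end{equation}
Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\sup_\sigma\|v(\sigma)-\phi\|_\cH+\int_0^\ep d\sigma\,\|W^\mu v\|_{\cV^*}\le C\sqrt{\ep\,\cE}\,,
\end{equation}
with $C$ independent of $t$ and $\ep$.

Let $S_{n,\ep}$ be (\ref{action}) for the truncated theory, with data $P_n\phi$ and $P_n\phi'$. We claim that
\begin{equation}\label{gaussian}
K^J_{n,\ep}=\mathcal M_{n,\ep}\,e^{iS_{n,\ep}/\hbar}\,,
\end{equation}
where $\mathcal M_{n,\ep}\ne0$ is independent of $\phi$, $\phi'$ and $J$. Regard both sides as functions of the initial configuration and the initial time. When the two times coincide, $S_{n,\ep}=iQ$ and (\ref{gaussian}) is Mehler's formula. Being a stationary action, $S_{n,\ep}$ obeys the Hamilton--Jacobi equation in $t'$. The right side therefore solves the backward Schr\"odinger equation, provided that
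\[
\partial_{t'}\log\mathcal M_{n,\ep}=\tfrac12\,\mathrm{tr}\big(M_{t'}^{-1}\partial^2_{\phi'}S_{n,\ep}\big)\,,
\]
with $M_{t'}$ the truncated matrix. This Hessian does not involve $\phi$, $\phi'$ or $J$. The solution is a normalisable Gaussian in $\phi'$ by (\ref{positivity}), since for $\phi=J=0$ the condition $\cE=0$ forces $v=0$ and then $u=0$. Uniqueness for the Schr\"odinger equation proves (\ref{gaussian}).

It remains to remove the cutoff. Consider first the flow. If $(u,\Pi)$ has finite energy, then $(P_nu,P_n^*\Pi)$ solves the truncated equations up to the errors
\[
(P_n-P_{n,\tau})\dot u\,,\qquad P_n^*W_\tau(P_nu-u)\,,
\]
where $P_{n,\tau}$ is the $M_\tau$-orthogonal projection onto $P_n\cH$. These errors are bounded and tend to zero in $\cH\times\cV^*$ at each $\tau$. By Duhamel's formula and dominated convergence, the truncated solution with projected initial data converges to $(u,\Pi)$ in $\cH\times\cV^*$. It is bounded in $\cV\times\cH^*$, so by interpolation it converges in $\cX\times\cX^*$. By density and the uniform bounds, the same holds for all initial data in $\cX\times\cX^*$.

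Consider next the collar, with the scalar product given by the integral in (\ref{Q}) and real end values $a,b$. Let $v_n$ be the truncated solution with end values $P_na,P_nb$. The path $v_n-P_nv$ vanishes at both ends, so it is orthogonal to $v$ and to $v_n$. Hence $\|v_n-v\|\le\|P_nv-v\|\to0$. For $y\in\cX$, choose an extension $\hat y$ with end values $y,0$ and norm at most $C_\ep\|y\|_\cX$. Then
\[
\pr{\Lambda_nP_na-\Gamma_nP_nb}{y}=\int_0^\ep d\sigma\,\big(\pr{P_n^*M\partial_\sigma v_n}{\partial_\sigma\hat y}+\pr{P_n^*W^\mu v_n}{\hat y}\big)
\]
converges uniformly for $\|y\|_\cX\le1$. Thus $\Lambda_nP_n\to\Lambda$ and $\Gamma_nP_n\to\Gamma$ strongly.

These two facts and (\ref{matching}) imply $T_n(p_n-P_n^*p)\to0$. As (\ref{stability}) is uniform in $n$, we get $p_n\to p$, and every term in (\ref{action}) converges. We conclude that, for any cutoff,
\begin{equation}\label{inner}
S_{n,\ep}\to S_\ep\,,\qquad
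\lim_{n\to\infty}\frac{K^J_{n,\ep}(\phi,\phi')}{K^0_{n,\ep}(0,0)}=e^{iS_\ep(\phi,\phi')/\hbar}\,.
\end{equation}
The usual formulae for the gradient of a stationary action also pass to the limit:
\begin{equation}\label{gradient}
\frac{\delta S_\ep}{\delta\phi'}=-p\,,\qquad
\frac{\delta S_\ep}{\delta\phi}=iM\partial_\sigma v(\ep)=\Pi(t)+i\int_0^\ep d\sigma\,W^\mu v\,.
\end{equation}

\section{The Kernel at Real Time}\label{real}

We now prove the main result.

\medskip\noindent
{\bf Theorem.} {\it Assume (H), and fix $t'$ and $J$.

a) For each pair $\phi,\phi'\in\cX$, the limit $S=\lim_{\ep\to0}S_\ep$ of (\ref{action}) exists and is finite for almost every $t\in I$. For these $t$ the kernel (\ref{definition}) exists, and
\begin{equation}\label{kernel}
K(\phi,t;\phi',t')=e^{iS(\phi,\phi')/\hbar}\,,\qquad\im S\ge0\,.
\end{equation}

b) Let $\cY\subset\cX$ be a Hilbert space whose embedding is Hilbert--Schmidt. Outside a single null set of times, (\ref{kernel}) holds for all $\phi,\phi'\in\cY$, and $S$ is a continuous polynomial of degree at most two on $\cY\times\cY$. For compact $\Sigma$ one may take $\cY=H^s(\Sigma)$ with any $s>(d+1)/2$.}
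\medskip

We start in the truncated theory, where $S_{n,\ep}$ is a $C^1$ function of $(t,\ep)$. Write it as $\int_{t'}^tL\,d\tau+iQ(u(t),P_n\phi)$, with $u$ given by (\ref{solution}). This expression is stationary in $p$, so we may differentiate at fixed $p$. The matching condition is $i\partial_aQ=-\Pi(t)$, whence
\begin{equation}\label{dt}
\partial_tS_{n,\ep}=-\tfrac12\pr{M\dot u}{\dot u}-\tfrac12\pr{W_tu}{u}+\pr{J}{u}+i\partial_tQ\,.
\end{equation}
Here $u$ is evaluated at $t$, and $\partial_tQ$ is taken at fixed end values. Since $v$ is stationary,
\begin{equation}\label{dQ}
\partial_tQ=\frac12\int_0^\ep d\sigma\,\big(\pr{\dot M\partial_\sigma v}{\partial_\sigma v}+\pr{\dot W^\mu v}{v}\big)\,,\qquad|\partial_tQ|\le C\cE\,.
\end{equation}
The derivative $\partial_\ep Q$ is the conserved quantity $\frac12\pr{W^\mu v}{v}-\frac12\pr{M\partial_\sigma v}{\partial_\sigma v}$. We evaluate it at $\sigma=0$, where $\partial_\sigma v=-i\dot u$:
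\begin{equation}\label{deps}
\partial_\ep S_{n,\ep}=\tfrac i2\pr{M\dot u}{\dot u}+\tfrac i2\pr{W^\mu u}{u}\,.
\end{equation}
The energies in (\ref{dt}) and (\ref{deps}) need not stay bounded as $n\to\infty$. They cancel, however, in the Cauchy--Riemann combination. With $z=t-i\ep$,
\begin{equation}
2\partial_{\bar z}S_{n,\ep}=(\partial_t-i\partial_\ep)S_{n,\ep}=\tfrac\mu2\pr{Mu}{u}+\pr{J}{u}+i\partial_tQ\,.
\end{equation}
By (\ref{small}), $\|u(t)\|_\cH\le\|\phi\|_\cH+C\sqrt{\cE}$. Using also (\ref{positivity}) and (\ref{dQ}), we arrive at
\begin{equation}\label{key}
|\partial_{\bar z}S_{n,\ep}|\le C\,\big(1+\im S_{n,\ep}\big)
\end{equation}
on the rectangle $\mathcal R=\{t'<t<t_1,\ 0<\ep<1\}$. The constant depends on $\phi$ and $J$, but not on $n$, $t$ or $\ep$.

We exploit (\ref{key}) by the device behind the similarity principle for generalised analytic functions \cite{Vekua}. Let $f_n=\log(i+S_{n,\ep})$, with $0<\im f_n<\pi$. Since $|i+S_{n,\ep}|\ge1+\im S_{n,\ep}$, we have $|\partial_{\bar z}f_n|\le C$. Because $1/z$ is locally integrable, the Cauchy transforms
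\begin{equation}
\rho_n(z)=\frac1\pi\int_{\mathcal R}d^2\zeta\,\frac{\partial_{\bar\zeta}f_n(\zeta)}{z-\zeta}
\end{equation}
are uniformly bounded and equicontinuous on the closed rectangle. Along a subsequence they converge uniformly to a function $\rho$ which is continuous up to the boundary.

The functions $g_n=f_n-\rho_n$ are holomorphic and have uniformly bounded imaginary parts. Along the subsequence they converge pointwise, by (\ref{inner}). They are therefore locally bounded, by the Borel--Carath\'eodory inequality, and their limit $g$ is holomorphic. We have shown that
\begin{equation}\label{factor}
i+S_\ep=e^{g(z)+\rho(z)}\,,\qquad|\im g|\le C\,.
\end{equation}
In particular $S_\ep$ is continuous in $(t,\ep)$. By Fatou's theorem \cite{Duren}, the bounded holomorphic function $e^{ig}$ has a non-tangential limit at almost every point of the side $\ep=0$. This limit is non-zero, as $|e^{ig}|\ge e^{-C}$. So $g$, and with it $S_\ep$, has a finite limit. This proves a).

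The null set in a) depends on the data. To prove b), take an orthonormal basis $(y_k)$ of $\cY\times\cY$ and independent standard Gaussian variables $\gamma_k$. By the Hilbert--Schmidt condition, $\Phi=\sum_k\gamma_ky_k$ converges almost surely in $\cX\times\cX$. The set of times and data for which $S_\ep$ converges is measurable, since Cauchy's criterion need only be tested at rational $\ep$. By a) and Fubini's theorem, for almost every $t$ the three families $S_\ep(j\Phi)$, $j=1,2,3$, converge almost surely.

Fix such a $t$, and let $\eta\in\cY\times\cY$ be arbitrary. By the Cameron--Martin theorem \cite{Bogachev}, shifting the sequence $(j\gamma_k)$ by a square summable sequence preserves null sets. Hence the three families $S_\ep(\eta+j\Phi)$ also converge almost surely. Choose one sample $\Phi$ for which they do. The third difference of a quadratic polynomial vanishes, so
\begin{equation}
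S_\ep(\eta)=3S_\ep(\eta+\Phi)-3S_\ep(\eta+2\Phi)+S_\ep(\eta+3\Phi)\,.
\end{equation}
Thus $S_\ep(\eta)$ converges for every $\eta$. The Banach--Steinhaus theorem, applied to the linear and bilinear parts, shows that the limit is continuous.

Finally, for compact $\Sigma$, Weyl's law shows that the squared singular values of $H^s\subset H^{1/2}$ behave as $k^{-(2s-1)/d}$. They are summable when $s>(d+1)/2$. This completes the proof.\footnote{A Hilbert--Schmidt condition plays the same role for boundary values of the resolvent of a fixed self-adjoint operator \cite{BirmanEntina}. Here there is no such operator, and the dependence on $t$ is not analytic.}

\section{Classical Solutions and Causality}\label{causality}

Three properties of the limit follow from Green's identity: a) it agrees with the classical action whenever a solution of finite energy exists, b) it implements the causal Heisenberg evolution, and c) its reality does not depend on how the collar is chosen.

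For a), let $t$ be \emph{any} time. Suppose that a real solution $w$ of finite energy, with source $J$, joins $\phi'$ to $\phi$. Its action is $S_{\rm cl}=\frac12\pr{\Pi_w}{w}|_{t'}^t+\frac12\int\pr{J}{w}\,d\tau$. Subtract this from (\ref{action}), and use (\ref{gradient}) together with (\ref{green}) for $u$ and $w$:
\begin{equation}
S_\ep-S_{\rm cl}=\frac12\pr{\Pi_w(t)}{u(t)-\phi}+\frac i2\int_0^\ep d\sigma\,\pr{W^\mu v}{\phi}\,.
\end{equation}
By (\ref{positivity}) and (\ref{small}), $\cE\le|S_\ep-S_{\rm cl}|\le C_w\sqrt{\ep\,\cE}$. Hence $\cE\le C_w^2\ep$, and
\begin{equation}\label{classical}
|S_\ep-S_{\rm cl}|\le C_w^2\,\ep\,,\qquad K=e^{iS_{\rm cl}/\hbar}\,.
\end{equation}

For b), let $t$ lie outside the null set of part b) of the theorem, and let $\phi,\phi'\in\cY$. Take a real source-free solution $w$ of finite energy with $w(t),w(t')\in\cY$. Equations (\ref{green}) and (\ref{gradient}) give
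\begin{align}
\Big\langle\frac{\delta S_\ep}{\delta\phi},w(t)\Big\rangle+\Big\langle\frac{\delta S_\ep}{\delta\phi'},w(t')\Big\rangle
={}&\pr{\Pi_w(t)}{\phi}-\pr{\Pi_w(t')}{\phi'}+\int_{t'}^td\tau\,\pr{J}{w}\nonumber\\
&+\pr{\Pi_w(t)}{u(t)-\phi}+i\int_0^\ep d\sigma\,\pr{W^\mu v}{w(t)}\,.
\end{align}
Since $\cE$ stays bounded, the second line tends to zero by (\ref{small}). The left side converges, because the derivative of a quadratic polynomial is a finite difference. Therefore
\begin{equation}\label{heisenberg}
\Big[\pr{\Pi_w(t)}{\phi}+i\hbar\Big\langle\frac{\delta}{\delta\phi},w(t)\Big\rangle\Big]K
=\Big[\pr{\Pi_w(t')}{\phi'}-i\hbar\Big\langle\frac{\delta}{\delta\phi'},w(t')\Big\rangle-\int_{t'}^td\tau\,\pr{J}{w}\Big]K\,.
\end{equation}
This says that $K$ intertwines the smeared field and momentum operators at the two times as the Heisenberg equations require. If the data of $w$ at $t'$ are supported in a compact set, the operator on the left acts only in the causal future of that set.

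Equation (\ref{heisenberg}) also settles the solvability of the classical problem. Let $\Sigma$ be compact and $\cY=H^s$. Let $u$ be the distributional solution (\ref{solution}) with $p=-\delta S/\delta\phi'\in H^{-s}$. Compare (\ref{heisenberg}) with (\ref{green}) for arbitrary smooth $w$. The result is $u(t)=\phi$ and $\Pi(t)=\delta S/\delta\phi$. Hence, \emph{for almost every $t$, the Dirichlet problem for the Klein--Gordon equation between the two surfaces has a distributional solution for all $\phi,\phi'\in H^s$, $s>(d+1)/2$.} This solution is expressed through the boundary values and $G$ alone, as conjectured in \cite{KPR}. It may be complex, in which case its real part is a real solution.

For c), replace $M$ and $W^\mu$ in the collar by any symmetric operators $\tilde M$ and $\tilde W$ which define equivalent norms. Section \ref{complex} applies unchanged. Integrating by parts in the collar and using (\ref{green}) for $\tilde u$ and $u$, we find
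\begin{equation}\label{compare}
\tilde S_\ep-S_\ep=\frac i2\int_0^\ep d\sigma\,\big(\pr{(\tilde M-M)\partial_\sigma v}{\partial_\sigma\tilde v}+\pr{(\tilde W-W^\mu)v}{\tilde v}\big)\,.
\end{equation}
Thus $|\tilde\cE-\cE|\le|\tilde S_\ep-S_\ep|\le C(\cE\tilde\cE)^{1/2}$, and $\cE$ and $\tilde\cE$ are comparable uniformly in $\ep$. If one collar gives a real limit, every collar gives the same real limit. If only $\mu$ is changed, (\ref{small}) bounds the right side of (\ref{compare}) by $C\ep(1+\cE)$. So the existence and the value of $S$, real or not, are independent of $\mu$.

\section{Applications}\label{applications}

In the first three examples we set $J=0$.

\subsection{Example I: FLRW Spacetimes}

In a flat FLRW spacetime $M_t=a^3(t)$, and $G$ acts on each Fourier mode as a number $G_k(t,t')$. Suppose that the Fourier transforms of $\phi$ and $\phi'$ are supported in a compact set on which $G_k\ne0$. Then a solution of finite energy exists, and (\ref{classical}) gives
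\begin{equation}\label{flrw}
S=\frac12\int\frac{d^dk}{(2\pi)^d}\,\frac{a^3(t)\,\partial_tG_k\,|\phi_{\mathbf k}|^2-a^3(t')\,\partial_{t'}G_k\,|\phi'_{\mathbf k}|^2-2\,\mathrm{Re}(\phi_{\mathbf k}\bar\phi'_{\mathbf k})}{G_k}\,.
\end{equation}
This is the exponent found in \cite{KPR}. The theorem also covers data which meet the zeros of $G_k$. One may take for $\cY$ the functions with $(1+|\mathbf x|^2)^{\alpha/2}\phi\in H^s$, where $\alpha>d/2$ and $s>(d+1)/2$. This space contains all Schwartz functions.

\subsection{Example II: Flat Tori and the Regularity Threshold}

Take a massless field on a static flat torus with momentum lattice $\mathcal L$, and set $t'=0$ and $\phi'=0$. On the non-zero modes we may use $\mu=0$. For $\phi=\cos(\mathbf k\cdot\mathbf x)$ and $k=|\mathbf k|$,
\begin{equation}
S_\ep=\tfrac12\,k\cot\big(k(t-i\ep)\big)\,\|\phi\|^2_{L^2}\,.
\end{equation}
This diverges when $\sin kt=0$, so exceptional times do occur.

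Suppose that, at some $t$, the limit exists for all $\phi\in H^{(d+1)/2}$. By the Banach--Steinhaus theorem it is a bounded form on that space, so
\begin{equation}\label{cot}
|\cot kt|\le C\,k^d\qquad\text{for all }\mathbf k\in\mathcal L\setminus\{0\}\,.
\end{equation}
Consider the set $A_t=\{\mathbf k\in\mathbb R^d:\ k>2,\ |\sin kt|<1/(k^d\log k)\}$. It is a union of shells, the $j$th having volume of order $1/(j\log j)$, so its volume is infinite. For $d\ge2$, Schmidt's theorem \cite{Schmidt} implies that a Borel set of infinite volume contains infinitely many points of almost every lattice. By Fubini's theorem, for almost every $\mathcal L$ the set $\mathcal L\cap A_t$ is infinite for almost every $t$. For $d=1$ and $\mathcal L=\mathbb Z$ the same follows from Khinchin's theorem \cite{Khinchin}, since $1/(k\log k)$ is decreasing and has a divergent sum.

This contradicts (\ref{cot}). In every dimension, therefore, there are flat tori on which part b) of the theorem fails at $s=(d+1)/2$ for almost every $t$.

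\subsection{Example III: A Kernel that is not a Phase}

Take a massless field on the flat cylinder with coordinates $(x^0,x)$, where $x$ has period $2\pi$. Fix $0<r<1$ and choose the rippled initial surface
\begin{equation}\label{ripple}
\sin x^0=-r\sin x\,,\qquad|x^0|<\pi/2\,.
\end{equation}
It is the leaf $t'=0$ of the spacelike foliation $x^0=t-\chi(t)\arcsin(r\sin x)$. Here $\chi$ decreases smoothly from $\chi(0)=1$, vanishes for $t\ge\pi/2$, and obeys $|\dot\chi|\arcsin r<1$. For $t\ge\pi/2$ the leaves are $x^0=t$, with unit lapse.

We take $\phi'=0$ and $\phi=\cos x$. The reflection $x\to\pi-x$ preserves the foliation, and the data are odd under it. By uniqueness the regulated solution is odd. On odd functions (H) holds with $\mu=0$, and by section \ref{causality} this choice does not affect the limit. The collar is then the segment $x^0=t-i\sigma$.

Let $y_\pm=e^{i(x\pm x^0)}$ and $B(y)=(y+r)/(1+ry)$. On the surface (\ref{ripple}) we have $y_+=B(y_-)$. Put $\zeta=e^{i(t-i\ep)}$, so that $|\zeta|>1$, and
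\begin{equation}
b(y)=\frac{B(y/\zeta)}{\zeta}=\frac{y/\zeta+r}{ry+\zeta}\,.
\end{equation}
This M\"obius map sends a neighbourhood of the closed unit disc into a compact subset of the open disc. Its iterates $b^j$ therefore converge geometrically to a fixed point $y_*$. The series $f=\sum_{j\ge0}(b^j-y_*)$ is holomorphic near the closed disc and obeys $f(y)-f(b(y))=y-y_*$. Now set
\begin{equation}
u_+=f(y_+/\zeta)-f\big(B(y_-)/\zeta\big)\,.
\end{equation}
This function solves the field equation in the Lorentzian region and in the collar, and satisfies the matching condition. It vanishes on (\ref{ripple}) and equals $e^{ix}-y_*$ at $x^0=t-i\ep$. Its odd part has final value $\cos x$, and so is the regulated solution.

At the end of the collar, $\partial_0u_+=iy\,(2f'(y)-1)$ with $y=e^{ix}$. Equation (\ref{action}) becomes
\begin{equation}\label{series}
S_\ep=\frac12\int_0^{2\pi}dx\,\cos x\;\partial_0u_+=\frac{i\pi}{2}\Big[1+2\sum_{j\ge1}(b^j)'(0)\Big]\,.
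\end{equation}
Write $t-i\ep=\pi+\delta$. The map $b$ is represented by the unimodular matrix
\[
\mathsf B=\frac1{\sqrt{1-r^2}}\begin{pmatrix}e^{-i\delta}&-r\\-r&e^{i\delta}\end{pmatrix},
\]
and $(b^j)'(0)$ is the inverse square of the lower right entry of $\mathsf B^j$. For real $|\delta|<\arcsin r$, define $\lambda>0$ and $|\theta|<\pi/2$ by
\begin{equation}
\cosh\lambda=\frac{\cos\delta}{\sqrt{1-r^2}}\,,\qquad\sin\theta=\frac{\sin\delta}{r}\,,
\end{equation}
and continue them analytically to small $\ep$. The Cayley--Hamilton theorem gives $\mathsf B^j\sinh\lambda=\mathsf B\sinh j\lambda-\sinh(j-1)\lambda$, so this entry is $\cosh(j\lambda+i\theta)/\cos\theta$. The series (\ref{series}) therefore converges uniformly as $\ep\to0$. For every $t$ with $|t-\pi|<\arcsin r$ we obtain
\begin{equation}\label{exact}
S=\frac{i\pi}{2}\Big[1+2\sum_{j\ge1}\frac{\cos^2\theta}{\cosh^2(j\lambda+i\theta)}\Big]\,.
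\end{equation}
The Fourier transform of $\cosh^{-2}(x+i\theta)$ is $\pi\kappa e^{-\kappa\theta}/\sinh(\pi\kappa/2)$, which is positive. Poisson summation, with $\kappa_l=2\pi l/\lambda$, gives
\begin{equation}\label{imS}
\im S=\frac\pi2\sum_{j\in\mathbb Z}\frac{\cos^2\theta}{\cosh^2(j\lambda+i\theta)}
=\frac{\pi\cos^2\theta}{2\lambda}\sum_{l\in\mathbb Z}\frac{\pi\kappa_l\,e^{-\kappa_l\theta}}{\sinh(\pi\kappa_l/2)}
\ \ge\ \frac{\pi\cos^2\theta}{\lambda}>0\,.
\end{equation}

Hence $|K(\alpha\cos x,t;0,0)|=e^{-\alpha^2\im S/\hbar}$ decays with the amplitude $\alpha$ throughout this interval, however small the ripple. By (\ref{classical}), no solution of finite energy joins these analytic data, so $\cos x$ is not in $G(t,0)L^2$. By (\ref{compare}), no other choice of collar makes $S$ real. The pure phase formula of \cite{KPR,ColosiOeckl} thus does not extend to general Cauchy surfaces, even for generic times. Taking the product with a flat torus gives the same conclusion in every dimension.

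As a check, for small $r$ the $l=0$ term of (\ref{imS}) is approximately $\pi\sqrt{r^2-\delta^2}/r^2$, with integral $\pi^2/2$. This is the weight of the delta function in $\im\frac\pi2\cot(\delta-i0)$, the value at $r=0$. The ripple spreads a caustic into a band. Within the band, light rays reflected between the two surfaces approach an attracting closed orbit, as internal waves do in \cite{DWZ}. Gluing a thin annulus by a circle map, as our collar does, is Arnold's construction of complex rotation numbers, whose boundary values are likewise non-real for hyperbolic maps \cite{BuffGoncharuk}.

\subsection{Example IV: Proca and Maxwell Fields}

Let $\Sigma$ be compact. After elimination of $A_0$, the Proca Hamiltonian is
\begin{equation}
H=\frac12\int d^dx\,N\Big[\frac{h_{ij}E^iE^j}{\sqrt h}+\frac{(\partial_iE^i)^2}{m^2\sqrt h}+\sqrt h\,\big(\tfrac12F_{ij}F^{ij}+m^2h^{ij}A_iA_j\big)\Big]\,.
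\end{equation}
Take $\cH^*=\{E\in L^2:\partial_iE^i\in L^2\}$, with dual $\cH$, and $\cV=\{A\in L^2:F_{ij}\in L^2\}$. Both $\cH^*$ and $\cV$ are dense in $L^2$, so $\cV$ embeds densely in $\cH$. The first two terms of the Hamiltonian define $M_t^{-1}$ and the last two define $W_t$. Neither $\partial_iE^i$ nor $F_{ij}$ contains the metric. Time enters only through smooth positive coefficients, and (H) holds.

For the Maxwell field, drop the two terms containing $m$. Let $\cH^*$ consist of the divergence-free $E\in L^2$. Then $\cH$ is the space of $L^2$ potentials modulo gradients, and $\cV$ consists of the classes with $F_{ij}\in L^2$. Again (H) holds, with any $\mu>0$.

In both cases $L^2$ maps boundedly to $\cH$ and $H^1$ to $\cV$, so $H^{1/2}$ maps boundedly to $\cX$. The theorem therefore applies to potentials in $H^s$ with $s>(d+1)/2$.

\section{Conclusion}

The normalised kernel of a scalar, Maxwell or Proca field exists for almost every time on every globally hyperbolic spacetime with compact slices, and more generally under (H). It is the boundary value (\ref{kernel}) of the expression (\ref{action}), in which the geometry enters only through the causal propagator. This establishes the conjecture of \cite{KPR} for spins zero and one, in the sense of that limit. The restrictions to almost every time and to $s>(d+1)/2$ cannot be dropped, and the exponent must be allowed to be complex.

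We have not assigned a value to the field-independent normalisation, nor treated fermions, gravitons or self-interactions. When $\im S>0$, we have shown that its positivity is independent of the collar. We have not shown that the value of $S$ is then independent of the lapse on the final surface.

\end{document}
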